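\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Standing localized waves on a periodic graph \\ by a shooting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The focusing cubic nonlinear Schr\"{o}dinger (NLS) equation is studied on the necklace graph with
Kirchhoff conditions at the vertices. Pelinovsky and Schneider constructed two positive, symmetric,
exponentially decaying bound states for small negative frequencies $\Lambda$. We obtain both states
from a single elementary shooting argument, which works for every $\Lambda < 0$ and also gives
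monotonicity and explicit pointwise bounds. One estimate of the original theorem has to be corrected.
The states have size $|\Lambda|^{1/2}$ in the supremum norm but $|\Lambda|^{1/4}$ in $H^2$, and we show
that no nonzero bound state has a smaller order in $H^2$.
\end{abstract}

\section{Introduction}

Nonlinear Schr\"{o}dinger (NLS) equations on metric graphs model waves in thin branched structures;
their standing waves are surveyed in \cite{KNP}. A basic periodic example is the necklace graph $\Gamma$,
an infinite chain in which links of length $L > 0$ alternate with rings made of two semicircles of length $\pi$.
We use the coordinate $x \in \R$ along the chain, so that one link occupies $[0,L]$, the next ring occupies
$[L,L+\pi]$, and the period is $P = L + \pi$.

A standing wave $e^{i \Lambda t} \phi(x)$ of the equation
$i \partial_t \psi = \partial_x^2 \psi + 2 |\psi|^2 \psi$ with a real profile satisfies
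\begin{equation}
\label{statNLS}
-\partial_x^2 \phi - 2 \phi^3 = \Lambda \phi, \qquad \phi : \Gamma \to \R.
\end{equation}
By a bound state we mean a nonzero solution in the space $\mathcal{D}$ of functions that belong to
$H^2(\Gamma)$ edgewise and satisfy the continuity and Kirchhoff conditions (\ref{vertex}) below.

Pelinovsky and Schneider \cite[Theorem 1.1]{PS} found two bound states for each small $\Lambda < 0$,
one centered on a link and the other on a ring. Their proof expands the period map in powers of
$|\Lambda|^{1/2}$, continues the ${\rm sech}$ soliton to a solution of the resulting difference equation,
and follows an unstable curve to obtain positivity and decay. On general periodic graphs, bound states
were later obtained by minimization, on the Nehari manifold in \cite{Pankov} and at fixed mass in \cite{Dovetta}.
These minimization problems do not prescribe the center of the state. Asymptotic methods for the opposite
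limit $\Lambda \to -\infty$ were developed in \cite{BMP}.

The purpose of this paper is to give a short direct construction of the two states. For a function that
agrees on the two semicircles of each ring, the graph enters (\ref{statNLS}) only through a weight
with values $1$ and $2$. These two bounds on the weight are enough to control the energy along a
decreasing solution, whatever the positions of the vertices. No small parameter is then needed, and neither are
spectral theory, linearization, invariant manifolds or compactness. Our main result is the following.

\begin{theorem}
\label{theorem-main}
Let $\Lambda = -\epsilon^2$ with any $\epsilon > 0$. For each of the two points $x_0 = L/2$ and $x_0 = L + \pi/2$,
equation (\ref{statNLS}) has a bound state $\phi \in \mathcal{D}$ with
\begin{equation}
\label{symmetry}
\phi(x_0 + x) = \phi(x_0 - x), \quad x \in \R,
\end{equation}
and with the following properties:
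\begin{itemize}
\item[(i)] $\phi$ takes the same values on the two semicircles of every ring,
\item[(ii)] $\phi$ is positive and is a strictly decreasing function of $|x - x_0|$,
\item[(iii)] on every edge,
$$
\phi(x) \leq \sqrt{\tfrac{3}{2}}\, \epsilon \sech\left( \frac{\epsilon (x-x_0)}{4} \right), \qquad
|\partial_x \phi| \leq 2 \epsilon \phi, \qquad |\partial_x^2 \phi| \leq 2 \epsilon^2 \phi.
$$
\end{itemize}
The two bound states are not translates of each other. For $\Lambda \in (-1,0)$, they satisfy
\begin{equation}
\label{bounds}
\max_{j = 0,1,2} \| \partial_x^j \phi \|_{L^{\infty}(\Gamma)} \leq 3 |\Lambda|^{1/2}, \qquad
\| \phi \|_{H^2(\Gamma)} \leq 15 |\Lambda|^{1/4}.
\end{equation}
\end{theorem}

Theorem \ref{theorem-main} contains all assertions of \cite[Theorem 1.1]{PS} but one: the estimate
$\| \phi \|_{H^2(\Gamma)} \leq C_0 |\Lambda|^{1/2}$ stated there is replaced by (\ref{bounds}).
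This change is unavoidable. By the next result, that estimate fails for every bound state once
$|\Lambda| < C_0^{-4}$, and the exponent $1/4$ in (\ref{bounds}) is optimal.

\begin{proposition}
\label{prop-lower}
Every bound state $\phi \in \mathcal{D}$ of (\ref{statNLS}) with $\Lambda < 0$ satisfies
$\| \phi \|_{L^2(\Gamma)} \geq |\Lambda|^{1/4}$.
\end{proposition}

\begin{remark}
The discrepancy comes from the width of the wave. In \cite[Lemma 4.1]{PS}, the $\ell^2$ norm of a sequence
close to $\{ \sech(\nu \epsilon n) \}_{n \in \Z}$, with $\nu$ fixed, is taken to be bounded as $\epsilon \to 0$,
whereas it has order $\epsilon^{-1/2}$. Only the $L^2$ part of the stated estimate is affected: by (\ref{L2}) below,
$\| \partial_x \phi \|_{H^1(\Gamma)} = \mathcal{O}(|\Lambda|^{3/4})$.
\end{remark}

\begin{remark}
The ingredients of the proof are classical. Shooting between two disjoint open sets of initial values is the method
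of Berestycki, Lions and Peletier \cite{BLP}, and it is customary to cut off the nonlinearity at zero.
The restriction to functions satisfying (i), and their construction from the center of symmetry, are taken
from \cite{PS}, where shooting is used for the numerical approximations. The scalar equation with a
piecewise constant coefficient and a continuous flux also appears in the study of bistable fronts on the
necklace graph in \cite{MOS}. Shooting and the energy relation along monotone solutions are used in \cite{FG}
for Minkowski-curvature equations with bounded weights. The argument below is shortened by cutting off
both equations of the planar system, which makes the two failures of a shot permanent.
It relies only on the basic theory of the initial-value problem for ordinary differential equations.
\end{remark}

Section 2 reduces (\ref{statNLS}) to a planar system on a half-line. The decaying solution of this system
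is constructed in Section 3. Theorem \ref{theorem-main} and Proposition \ref{prop-lower} are deduced in Section 4.
Section 5, which is not needed for these proofs, identifies the limiting profile as $\Lambda \to 0$.

\section{Planar system for the symmetric states on $\Gamma$}

For $n \in \Z$, denote by $\phi_{n,0}$ the restriction of $\phi$ to the link $[nP,nP+L]$ and by
$\phi_{n,\pm}$ its restrictions to the two semicircles $[nP+L,(n+1)P]$. The vertex conditions are
\begin{equation}
\label{vertex}
\phi_{m,0} = \phi_{n,+} = \phi_{n,-}, \qquad
\partial_x \phi_{m,0} = \partial_x \phi_{n,+} + \partial_x \phi_{n,-},
\end{equation}
imposed at $x = nP + L$ with $m = n$ and at $x = (n+1)P$ with $m = n+1$.

Let $w(x)$ be the number of edges over the point $x$, so that $w = 1$ on the links and $w = 2$ on the rings.
If $\phi_{n,+} = \phi_{n,-}$ for all $n$, then $\phi$ is a function on $\R$, and (\ref{vertex}) says exactly that
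$\phi$ and $w \partial_x \phi$ are continuous at the vertices.

Fix $\epsilon > 0$ and $x_0 \in \{ L/2, L + \pi/2 \}$, and note that $w$ is even about $x_0$.
Put $\rho(t) = w(x_0 + t/\epsilon)$ and consider the system
\begin{equation}
\label{system}
u' = -\frac{p}{\rho}, \qquad p' = \rho \, (u^3 - u), \qquad t \geq 0.
\end{equation}
Solutions of this and similar systems are understood to be continuous and to satisfy the equations
between the jumps of $\rho$.

\begin{lemma}
\label{lemma-reduction}
If $(u,p)$ solves (\ref{system}) and $p(0) = 0$, then
\begin{equation}
\label{phi}
\phi(x) = \frac{\epsilon}{\sqrt{2}} \, u(\epsilon |x - x_0|)
\end{equation}
satisfies (\ref{vertex}) and solves (\ref{statNLS}) with $\Lambda = -\epsilon^2$ on every edge.
\end{lemma}

\begin{proof}
Since $w(x) = \rho(\epsilon |x-x_0|)$, we have
\begin{equation}
\label{flux}
w(x) \partial_x \phi(x) = -\frac{\epsilon^2}{\sqrt{2}} \sign(x - x_0) \, p(\epsilon |x-x_0|).
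\end{equation}
Hence $\phi$ and $w \partial_x \phi$ are continuous on $\R$, including at $x_0$, because $p(0) = 0$.
Between the jumps of $\rho$ we have $u'' = u - u^3$, which becomes
$\partial_x^2 \phi = \epsilon^2 \phi - 2 \phi^3$. This equation holds across $x_0$ as well, since $\phi$ is $C^1$ there.
\end{proof}

\section{Shooting method for the planar system}

\begin{lemma}
\label{lemma-shooting}
Let $\rho : [0,\infty) \to [1,2]$ be piecewise constant, with finitely many jumps in each bounded interval.
Then (\ref{system}) has a solution with $p(0) = 0$ such that, for all $t > 0$,
\begin{equation}
\label{estimates}
0 < u(t) \leq \sqrt{3} \sech(t/4), \qquad 0 < p(t) \leq 2 u(t).
\end{equation}
\end{lemma}

\begin{proof}
Write $s^+ = \max\{s,0\}$. For $a > 1$, we solve the truncated problem
\begin{equation}
\label{truncated}
u' = -\frac{p^+}{\rho}, \qquad p' = \rho \left[ (u^+)^3 - u^+ \right], \qquad u(0) = a, \quad p(0) = 0.
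\end{equation}
The vector field is locally Lipschitz in $(u,p)$. Since $u$ is nonincreasing, $p'$ is bounded.
Therefore, the solution exists for all $t \geq 0$, and its value at each $t$ is continuous in $a$.

\medskip
\noindent{\em Step 1: monotonicity.}
As long as $u > 1$, the function $p$ increases strictly, so $u$ reaches the value $1$ at a finite first time
$\tau$, and $p > 0$ on $(0,\tau]$. On $[\tau,\infty)$ we have $u \leq 1$, so both $u$ and $p$ are nonincreasing there.
Denote their limits, possibly $-\infty$, by $u_{\infty}$ and $p_{\infty}$. We have $u_{\infty} < 1$ because $p(\tau) > 0$.
Letting $t \to \infty$ in the right-hand sides of (\ref{truncated}), we see that
\begin{equation}
\label{limits}
u_{\infty} > 0 \;\; \Rightarrow \;\; p_{\infty} = -\infty, \qquad \qquad
p_{\infty} > 0 \;\; \Rightarrow \;\; u_{\infty} = -\infty.
\end{equation}

\medskip
\noindent{\em Step 2: energy.}
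Let $H(u) = \frac{1}{2} (u^2 - 1)^2$. The functions $(s^+)^2$ and $H(s^+)$ are $C^1$ in $s$, and (\ref{truncated}) gives
$$
\frac{d}{dt} (p^+)^2 = -\rho^2 \frac{d}{dt} H(u^+), \qquad 1 \leq \rho^2 \leq 4.
$$
The function $H(u^+)$ is nonincreasing on $[0,\tau]$ and nondecreasing on $[\tau,\infty)$.
Integration over $[0,t]$ and over $[t,\infty)$, respectively, yields
\begin{align}
\label{before}
H(a) - H(u) & \leq p^2 \leq 4 \left[ H(a) - H(u) \right], & & t \leq \tau, \\
\label{after}
H(u_{\infty}^+) - H(u^+) & \leq (p^+)^2 - (p_{\infty}^+)^2 \leq 4 \left[ H(u_{\infty}^+) - H(u^+) \right], & & t \geq \tau.
\end{align}

\medskip
\noindent{\em Step 3: choice of $a$.}
The sets
$$
A = \{ a > 1 : \; p(t) < 0 \mbox{ for some } t \}, \qquad B = \{ a > 1 : \; u(t) < 0 \mbox{ for some } t \}
$$
are open by continuity in $a$. They are also disjoint. Indeed, let $\sigma > \tau$ be the first positive time at which
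$u$ or $p$ vanishes, if there is one. If $u(\sigma) = 0$, then $p$ keeps the value $p(\sigma) \geq 0$ from then on,
so $a \notin A$. If $p(\sigma) = 0$, then $u$ keeps the value $u(\sigma) \geq 0$, so $a \notin B$.

We now use (\ref{limits}), together with (\ref{before}) and (\ref{after}) at $t = \tau$, where $H(u) = 0$.
\begin{itemize}
\item If $a \notin A$, then $p_{\infty} \geq 0$, so $u_{\infty} \leq 0$. Hence
$\frac{1}{2} = H(0) \leq p(\tau)^2 \leq 4 H(a)$, that is, $a^2 \geq \frac{3}{2}$.
\item If $a \notin B$, then $u_{\infty} \geq 0$, so $p_{\infty} \leq 0$. Hence
$H(a) \leq p(\tau)^2 \leq 4 H(u_{\infty}) \leq 2$, that is, $a^2 \leq 3$.
\end{itemize}
Thus $A$ contains all $a$ close to $1$ and $B$ contains all large $a$. Since $(1,\infty)$ is connected,
some $a$ belongs to neither set. For this $a$ we have $u \geq 0$ and $p \geq 0$, so $(u,p)$ solves (\ref{system}).
Moreover, both items above apply, so that
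$$
u_{\infty} = p_{\infty} = 0, \qquad \tfrac{3}{2} \leq a^2 \leq 3.
$$

\medskip
\noindent{\em Step 4: positivity and decay.}
Inequality (\ref{after}) now reads
$$
u^2 \left( 1 - \tfrac{1}{2} u^2 \right) \leq p^2 \leq 4 u^2 \left( 1 - \tfrac{1}{2} u^2 \right), \qquad t \geq \tau.
$$
In particular, $p \leq 2u$ for $t \geq \tau$. The same is true for $t \leq \tau$, where $p \leq p(\tau) \leq 2 \leq 2u$.
Consequently, $u' \geq -2u$, and $u$ is positive. The lower bounds in (\ref{before}) and (\ref{after}) give
\begin{align*}
4 p^2 & \geq (2a^2 + 2u^2 - 4)(a^2 - u^2) \geq u^2 (a^2 - u^2), & & t \leq \tau, \\
4 p^2 & \geq u^2 (4 - 2u^2) \geq u^2 (a^2 - u^2), & & t \geq \tau,
\end{align*}
because $2a^2 + u^2 \geq 4$ in the first case and $a^2 + u^2 \leq 4$ in the second.
For $t > 0$ we have $0 < u < a$, and therefore $p > 0$ and
$$
\frac{d}{dt} \arccosh \frac{a}{u} = \frac{a p}{\rho \, u \sqrt{a^2 - u^2}} \geq \frac{a}{4} \geq \frac{1}{4}.
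$$
Integrating from $t = 0$, we obtain $u(t) \leq a \sech(t/4)$, which completes the proof of (\ref{estimates}).
\end{proof}

\section{Properties of the bound states on $\Gamma$}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Apply Lemma \ref{lemma-shooting} with $\rho(t) = w(x_0 + t/\epsilon)$ and define $\phi$ by (\ref{phi}).
By Lemma \ref{lemma-reduction}, $\phi$ satisfies (\ref{statNLS}) and (\ref{vertex}).
The symmetries (\ref{symmetry}) and (i) are built into (\ref{phi}), and (ii) holds because $u > 0$ and $p > 0$ for $t > 0$.
The three inequalities in (iii) follow from (\ref{estimates}), formula (\ref{flux}), and the relation
$\partial_x^2 \phi = \epsilon^2 (1 - u^2) \phi$, in which $u^2 \leq 3$. They imply
\begin{equation}
\label{L2}
\begin{aligned}
\| \phi \|_{L^2(\Gamma)}^2 & = \int_{\R} w \phi^2 dx \leq 3 \epsilon^2 \int_{\R} \sech^2(\epsilon x/4) \, dx = 24 \epsilon, \\
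\| \partial_x \phi \|_{H^1(\Gamma)}^2 & \leq 24 \epsilon \, (4 \epsilon^2 + 4 \epsilon^4).
\end{aligned}
\end{equation}
Hence $\phi \in \mathcal{D}$. For $\epsilon < 1$, the bounds (\ref{bounds}) follow from (iii) and (\ref{L2}).
Finally, by (ii), one state attains its maximum only on a link and the other only on a ring,
so they are not translates of each other.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
Let $\Lambda = -\epsilon^2$ with $\epsilon > 0$, and write $\| \cdot \|$ for the norm in $L^2(\Gamma)$.
By choosing one semicircle in each ring, we can place any point of $\Gamma$ on a path isometric to $\R$.
The inequality $\sup f^2 \leq \int_{\R} |f f'| dx$ for $f \in H^1(\R)$ then gives
$\| \phi \|_{L^{\infty}}^2 \leq \| \phi \| \, \| \partial_x \phi \|$.
Multiply (\ref{statNLS}) by $\phi$ and integrate by parts. The vertex terms cancel by (\ref{vertex}), and so
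$$
2 \epsilon \| \phi \| \, \| \partial_x \phi \| \leq \| \partial_x \phi \|^2 + \epsilon^2 \| \phi \|^2
= 2 \int_{\Gamma} \phi^4 dx \leq 2 \| \phi \|^3 \, \| \partial_x \phi \|.
$$
A nonzero element of $\mathcal{D}$ is not constant, so we may divide by $\| \phi \| \, \| \partial_x \phi \|$
to obtain $\| \phi \|^2 \geq \epsilon$.
\end{proof}

\section{Discussions}

In \cite{PS}, the soliton of the homogenized equation, which is justified as an envelope equation in \cite{GPS},
is the starting point of the construction. Here it can be recovered afterwards, because the bounds
(\ref{estimates}) do not depend on $\rho$.

\begin{proposition}
Fix $L$ and $x_0$, put $\nu^2 = (L + \pi/2)(L + 2\pi)$, and for each $\epsilon > 0$ let $\phi_{\epsilon}$ be
any bound state constructed above. Then
$$
\lim_{\epsilon \to 0} \; \sup_{x \in \R} \left| \epsilon^{-1} \phi_{\epsilon}(x) -
\sech\left( \frac{\nu \epsilon (x - x_0)}{P} \right) \right| = 0.
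$$
\end{proposition}

\begin{proof}
By (\ref{system}) and (\ref{estimates}), the corresponding pairs $(u_{\epsilon},p_{\epsilon})$ are uniformly bounded,
uniformly Lipschitz and uniformly small at infinity. Every sequence $\epsilon \to 0$ therefore has a subsequence
along which they converge uniformly to a pair $(u,p)$ that vanishes at infinity, with $u(0) \geq 1$ and $p(0) = 0$.
The $\epsilon P$-periodic functions $\rho$ and $1/\rho$ converge weakly-$*$ in $L^{\infty}$ to their means
$(L + 2\pi)/P$ and $(L + \pi/2)/P$. Passing to the limit in the integral form of (\ref{system}), we find
$u'' = (\nu/P)^2 (u - u^3)$ and $u'(0) = 0$. Conservation of $(u')^2 + (\nu/P)^2 H(u)$ gives $H(u(0)) = H(0)$,
that is, $u(0) = \sqrt{2}$. Hence $u(t) = \sqrt{2} \sech(\nu t/P)$ for every such subsequence.
\end{proof}

Theorem \ref{theorem-main} confirms the existence of both states for all $\Lambda < 0$, which was anticipated
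on numerical grounds in \cite[Section 5]{PS}. Its proof does not use periodicity. It applies without change, and with the same
constants, to a chain of links and rings whose lengths vary but are bounded below, provided that the two arcs
of each ring have equal length and the chain is symmetric about $x_0$.

The shooting argument does not show that the value of $a$ is unique. Thus it does not give the local uniqueness
and the smooth dependence on small $\epsilon$ that are discussed in \cite{PS} in addition to the main theorem.
Nor does it decide which of the two states has the lower energy at a given mass.

\end{document}
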